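\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comment on the Gross--Wang debate about nonadditive energy:
all composition laws allowed by the zeroth law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang has objected that Gross's reduction of Tsallis to Boltzmann
thermodynamics presupposes additive energy. I determine all smooth
nondegenerate composition laws for which equilibrium is transitive, allowing
every quantity of a composite to depend on every quantity of its parts. Earlier
classifications let each quantity compose separately and find that the zeroth
law forces additivity after a change of variables. This is false in general,
and I give all the exceptions. They disappear as soon as one quantity is
additive. Hence, when phase volumes multiply, every energy law compatible with
the zeroth law leads to Boltzmann's temperature for a redefined, additive energy.
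\end{abstract}

\vspace{1cm}

Gross \cite{Gross} maintains that the entropy $\ln W$ suffices for Hamiltonian
systems at equilibrium, and that the Tsallis entropy
$S_q=(W^{1-q}-1)/(1-q)$ \cite{Tsallis} adds nothing to it. One of his arguments
is that the temperature obtained from $S_q$ through the zeroth law is just
Boltzmann's \cite{Toral}. Wang \cite{Wang} replied that this calculation assumes
additive energy, which interacting systems need not have, and proposed that the
question be reopened for nonadditive energy. To do this in full, one has to know
which composition laws admit a temperature at all.

Let us recall what is known. Abe \cite{Abe} found the entropy laws for which the
equilibrium condition separates when energy is additive, and Wang et al.\
\cite{WNLP} extended his argument to energy. The most general results that I
know are those of Bir\'o and V\'an \cite{BV} and, for several variables, of
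V\'an et al.\ \cite{VBBU}. Starting from laws $E_{AB}(E_A,E_B)$ and
$S_{AB}(S_A,S_B)$ valid for all equations of state, they require the equilibrium
condition to factorize and obtain {\it formal logarithms},
\begin{equation}\label{BV}
L_{AB}(E_{AB})=L_A(E_A)+L_B(E_B),\quad
\hat L_{AB}(S_{AB})=\hat L_A(S_A)+\hat L_B(S_B).
\end{equation}
Transitivity then makes $L_A$ and $\hat L_A$ independent of the partner $B$.
Temperatures for particular laws are constructed in \cite{WangU,Scarfone} and,
for group entropies, in \cite{JJT}.

These classifications assume that each quantity composes separately. Tsallis
statistics itself violates this assumption. Take product probabilities, levels
$e_{ij}=e_i+e_j+\mu e_ie_j$, and the unnormalized mean $E=\sum_ip_i^qe_i$. With
$\xi=\sum_ip_i^q=1+(1-q)S_q$ one has
\begin{equation}\label{unn}
E_{AB}=\xi_BE_A+\xi_AE_B+\mu E_AE_B,\qquad \xi_{AB}=\xi_A\xi_B,
\end{equation}
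so the total energy depends on the entropies (see \cite{TMP} for $\mu=0$). The
assumption also excludes an interaction energy as simple as $\kappa N_AN_B$
between bodies that exchange particles.

Below I allow arbitrary coupling among any number of quantities and use only
transitivity. The answer is larger than Eq.~(\ref{BV}), even if the logarithms
may mix the variables (Theorem 1). I then characterize the new laws
(Theorem 2) and show that they cannot occur in the setting of Gross and Wang
(Theorem 3).

\medskip

Consider a family of at least three systems. A state of $A$ is a column
$x=(E,N,\dots,S)$ of $n\ge2$ quantities, lying in a connected and simply
connected open set $D_A\subset\mathbb R^n$. Quantities that are not exchanged
are regarded as labels of the system. For each pair of distinct systems the
totals are given by a smooth law
\[
z=\Phi_{AB}(x,y)=\Phi_{BA}(y,x)\in\mathbb R^n,\qquad x\in D_A,\ y\in D_B .
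\]
The law is assumed {\it nondegenerate}: the Jacobian matrices $\partial_x\Phi$
and $\partial_y\Phi$ are invertible. Put
\[
J_{AB}(x,y)=(\partial_y\Phi_{AB})^{-1}\partial_x\Phi_{AB}=J_{BA}(y,x)^{-1}.
\]
An exchange at fixed totals obeys $dy=-J_{AB}\,dx$. Thus the level set of
$\Phi_{AB}$ through any $(x,y)$ is locally the graph of a diffeomorphism taking
$x$ to $y$.

An equation of state $S=s_A(E,N,\dots)$ has the normal row vector
$p_A=(-\nabla s_A,1)$. Equilibrium is the Lagrange condition for the total
entropy to be stationary at fixed values of the other totals. It says that
$P\partial_x\Phi\parallel p_A$ and $P\partial_y\Phi\parallel p_B$ for some row
of multipliers $P\neq0$, where $\parallel$ denotes proportionality.
Equivalently,
\begin{equation}\label{eq}
p_A\parallel p_BJ_{AB}(x,y).
\end{equation}
For separately composing quantities this is the condition used in
\cite{WNLP,BV,VBBU}. The {\it zeroth law} states that equilibrium of $A$ with
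$B$ and of $B$ with $C$ implies equilibrium of $A$ with $C$. As in \cite{BV}, it
is to hold for all states and all equations of state.

Call the family {\it oriented} if, for every three systems,
$\mathrm{tr}\,(J_{CA}J_{BC}J_{AB})>0$ at some triple of states. This holds if
the laws reduce to addition to first order at some reference states. It is only
a sign condition, and it will be removed after the proof.

\medskip\noindent{\bf Theorem 1.} {\it An oriented family obeys the zeroth law
if and only if there are local diffeomorphisms $X_A:D_A\to\mathbb R^n$, one for
each system, such that near every pair of states
\begin{equation}\label{main}
X_A(x)+\Lambda_{AB}(z)\,X_B(y)=Z_{AB}(z),\qquad z=\Phi_{AB}(x,y),
\end{equation}
with a smooth scalar $\Lambda_{AB}>0$ and a smooth vector $Z_{AB}$. Equilibrium
then reads
\begin{equation}\label{theta}
\theta_A\parallel\theta_B,\qquad \theta_A=p_A(DX_A)^{-1}.
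\end{equation}
The $X_A$ are unique up to $X_A\to k_AMX_A+b_A$, with constants $k_A>0$,
$b_A\in\mathbb R^n$ and one invertible constant matrix $M$.}

\medskip

Here $DX$ is the Jacobian matrix. For $n=2$ and $X=(U,\Sigma)$,
Eq.~(\ref{theta}) is the equality of the inverse temperatures
$\beta=d\Sigma/dU$, taken along the equations of state. The functions $\Lambda$
and $Z$ are free: by the implicit function theorem, Eq.~(\ref{main}) defines a
nondegenerate law near any solution at which $DZ-X_BD\Lambda$ is invertible.
Geometrically, it says that the points $(1,0,X_A)$, $(0,1,X_B)$ and
$(1,\Lambda,Z)$ of projective space are collinear, so each law is a three-web of
the kind studied by Akivis \cite{Akivis}. The proof uses Cartan's method of
coframes. Its case $n=2$ is a version of his result that a planar three-web with
more than one infinitesimal symmetry is flat \cite{Cartan}.

\medskip\noindent{\it Proof.} We shall use repeatedly that, for local
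coordinates $X^1,\dots,X^n$ with $n\ge2$,
\begin{equation}\label{wedge}
du\wedge dX^i=0\ \mbox{ for all } i\quad\Longrightarrow\quad du=0 .
\end{equation}

Suppose Eq.~(\ref{main}) holds. Differentiation at fixed $z$ gives
$DX_A=\Lambda\,DX_BJ_{AB}$. This turns Eq.~(\ref{eq}) into Eq.~(\ref{theta}),
which is transitive. The converse takes four steps.

{\it Step 1.} Fix states of $A,B,C$. For generic $p_C$, the rows $p_CJ_{BC}$ and
$p_CJ_{BC}J_{AB}$ have nonzero last entries, so they are normal to equations of
state of $B$ and $A$. The zeroth law gives
$p_CJ_{BC}J_{AB}\parallel p_CJ_{AC}$. A matrix with an open set of eigenvectors
is scalar, hence
\begin{equation}\label{loop}
J_{BC}J_{AB}=h\,J_{AC}
\end{equation}
for a smooth, nowhere vanishing function $h$ of the three states. Orientation
and connectedness give $h>0$.

Write $\simeq$ for equality up to a positive scalar function. Choose two systems
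$O,R$ with states $o,r$, and set
\[
g_A(x)=J_{AO}(x,o)\quad(A\ne O),\qquad g_O(x)=g_R(r)J_{OR}(x,r).
\]
Then for all distinct $A,B$
\begin{equation}\label{g}
g_A(x)=\lambda_{AB}(x,y)\,g_B(y)J_{AB}(x,y),\qquad\lambda_{AB}>0 .
\end{equation}
Indeed, for $A,B\ne O$ this is Eq.~(\ref{loop}) with $C=O$. For $A=O$ and
$B\ne R$ we have $g_BJ_{OB}\simeq g_R(r)J_{BR}J_{OB}\simeq g_R(r)J_{OR}=g_O$. For
$A=O$ and $B=R$, a third system $C$ gives
$g_RJ_{OR}\simeq g_CJ_{RC}J_{OR}\simeq g_CJ_{OC}\simeq g_O$. The case $B=O$
follows by inversion.

The $n$ components of $\omega_A=g_A\,dx$ are a basis of one-forms on $D_A$. By
Eq.~(\ref{g}),
\begin{equation}\label{pfaff}
\omega_A+\lambda_{AB}\,\omega_B=0\quad\mbox{on each level set of }\Phi_{AB}.
\end{equation}
We may multiply each $\omega_A$ by a positive function on $D_A$, since this only
changes the $\lambda$'s. The next two steps show that $\omega_A$ has an
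integrating factor.

{\it Step 2.} With summation over repeated indices, write
$d\omega^i=\frac12t^i_{jk}\,\omega^j\wedge\omega^k$, where $t^i_{jk}=-t^i_{kj}$.
Put $a_j=t^i_{ji}/(n-1)$ and $\alpha=a_j\omega^j$. This gives the unique
decomposition
\begin{equation}\label{dec}
d\omega^i=\alpha\wedge\omega^i+\tfrac12c^i_{jk}\,\omega^j\wedge\omega^k,
\qquad c^i_{jk}=-c^i_{kj},\quad c^i_{ji}=0 .
\end{equation}
Under $\omega\to f\omega$, with $f\ne0$, we have $\alpha\to\alpha+d\ln|f|$ and
$c\to c/f$. On a level set $\omega_B=-\omega_A/\lambda_{AB}$, so uniqueness of
the decomposition gives there
\begin{equation}\label{transf}
\alpha_B=\alpha_A-d\ln|\lambda_{AB}|,\qquad
c_B(y)=-\lambda_{AB}(x,y)\,c_A(x).
\end{equation}
Every pair $(x,y)$ lies on a level set, so the second relation holds for all $x$
and $y$. Going round $A\to B\to C\to A$, we find that $c_A(x)$ is a negative
multiple of itself. Hence $c=0$ and $d\omega^i=\alpha\wedge\omega^i$.

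{\it Step 3.} We show that $d\alpha=0$. Differentiating once more gives
$d\alpha\wedge\omega^i=0$ for all $i$. If $n\ge3$, a choice of
$i\notin\{j,k\}$ shows that the coefficient of $\omega^j\wedge\omega^k$ in
$d\alpha$ vanishes.

If $n=2$, write $d\alpha=K\omega^1\wedge\omega^2$. By Eqs.~(\ref{pfaff}) and
(\ref{transf}), $K_B(y)=\lambda_{AB}^2K_A(x)$ for all $x,y$. So the $K$'s vanish
either everywhere or nowhere. Suppose they vanish nowhere, and replace each
$\omega$ by $|K|^{1/2}\omega$. This leaves $d\alpha$ unchanged and makes
$|K|=1$. Then $\lambda_{AB}^2=1$, so $\lambda_{AB}$ is constant and
$\alpha_A=\alpha_B$ on level sets. In components,
$a_{B,j}(y)=-\lambda_{AB}\,a_{A,j}(x)$ for all $x,y$. The $a_j$ are therefore
constant, and
\[
d\alpha=a_j\,d\omega^j=\alpha\wedge\alpha=0,
\]
a contradiction. Thus $d\alpha=0$ in this case too.

{\it Step 4.} Since $D_A$ is simply connected, $\alpha_A=dv_A$. The forms
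$e^{-v_A}\omega_A$ are closed, hence equal to $dX_A$ for a local diffeomorphism
$X_A$. From now on we take $\omega_A=dX_A$, so that
\begin{equation}\label{lam}
DX_A(x)=\lambda_{AB}(x,y)\,DX_B(y)J_{AB}(x,y).
\end{equation}
On a level set $dX_A+\lambda_{AB}\,dX_B=0$, and differentiation gives
$d\lambda_{AB}\wedge dX_B^i=0$. The $X_B^i$ are local coordinates on that set.
By (\ref{wedge}), $\lambda_{AB}$ is locally constant on it, and then so is
$X_A+\lambda_{AB}X_B$. As $\Phi_{AB}$ is a submersion, both are locally smooth
functions of $z$. This is Eq.~(\ref{main}), with
$\lambda_{AB}=\Lambda_{AB}\circ\Phi_{AB}$.

Finally, let $X'_A$ be another solution and $M_A=DX'_A(DX_A)^{-1}$.
Eq.~(\ref{lam}) gives $M_A(x)\simeq M_B(y)$ for all $x,y$. Hence
$dX'_A=k_A(x)M\,dX_A$ with one constant matrix $M$ and $k_A>0$. Differentiation
and (\ref{wedge}) show that $k_A$ is constant. Conversely, every change
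$X_A\to k_AMX_A+b_A$ preserves the form of Eq.~(\ref{main}) and multiplies
$\lambda_{AB}$ by $k_A/k_B$. \hfill$\Box$

\medskip

If the level sets are connected, Step 4 gives Eq.~(\ref{main}) globally. Note
also that Step 1 needs only a nonempty open set of equilibrium slopes at each
triple of states. Restricting to concave equations of state, or to a range of
temperatures, changes nothing as long as such a set remains.

The same proof classifies the families that are not oriented. Each
$\lambda_{AB}$ then has a fixed sign, which may be negative. If $c=0$, Steps 3
and 4 are unchanged and give Eq.~(\ref{main}) with $\Lambda\ne0$. Otherwise, by
Eq.~(\ref{transf}), $c$ vanishes nowhere, and we can rescale the $\omega$'s so
that $c$ has Euclidean norm one. Then $\lambda_{AB}=\pm1$, and the $c_A$ are
constant and agree up to sign. Changing the signs of some $\omega_A$ makes them
equal, so that all $\lambda_{AB}=-1$. Now $\omega_A=\omega_B$ on level sets, and
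the $t^i_{jk}$ are the same constants for all systems. A basis of one-forms with
constant $t^i_{jk}$ on a simply connected domain equals $\gamma^{-1}d\gamma$ for
a local diffeomorphism $\gamma$ into the Lie group determined by these constants
\cite{Sharpe}. So $\Phi_{AB}$ is locally an invertible function of
$\gamma_A(x)\gamma_B(y)^{-1}$. These laws satisfy Eq.~(\ref{loop}) with $h=-1$.
They obey the zeroth law, but no three of them around a triangle can be close to
addition.

We return to oriented families. Say that a law has {\it formal logarithms} near a
pair of states if $Y_A(x)+Y_B(y)$ is a function of $z$ there, for some local
diffeomorphisms $Y_A,Y_B$. This is weaker than Eq.~(\ref{BV}), since $Y_A$ may
mix the variables and depend on the partner. Recall also that the multipliers
$P$ give the slopes of the equation of state of the composite.

\medskip\noindent{\bf Theorem 2.} {\it For a pair of systems in an oriented
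family obeying the zeroth law, the following are equivalent:

(i) $\lambda_{AB}$ is constant;

(ii) the law has formal logarithms near every pair of states;

(iii) near every pair of states, the totals $z$ and multipliers $P$ of the
composite determine the common direction $\theta$ of its parts.}

\medskip\noindent{\it Proof.} If (i) holds, $Y_A=X_A$ and
$Y_B=\lambda_{AB}X_B$ give (ii). If (ii) holds, then $J_{AB}=(DY_B)^{-1}DY_A$.
At fixed $y$, Eq.~(\ref{lam}) becomes $dX_A=\lambda_{AB}\,Q\,dY_A$ with a
constant invertible matrix $Q$. By (\ref{wedge}), $\partial_x\lambda_{AB}=0$. In
the same way $\partial_y\lambda_{AB}=0$, which gives (i).

Next, differentiation of Eq.~(\ref{main}) in $x$ gives
\[
DX_A=G\,\partial_x\Phi,\qquad G=DZ(z)-X_B(y)\,D\Lambda(z),
\]
so that $\theta\parallel PG^{-1}$. If (i) holds, $G$ depends only on $z$, which
gives (iii). Conversely, assume (iii) and take distinct nearby points $(x,y)$
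and $(x',y')$ of a level set. Then $PG^{-1}\parallel PG'^{-1}$ for generic $P$,
so $G'-G$ is a scalar multiple of the invertible matrix $G$. But
$G'-G=[X_B(y)-X_B(y')]D\Lambda$ has rank at most $1<n$. It must vanish, and so
$D\Lambda=0$. \hfill$\Box$

\medskip

Laws violating these conditions can be quite simple. Let $x=(E,S)$ with
$|E|<1$, and give each system a parameter $a_A\in[0,1]$. Writing $a=a_A$,
$b=a_B$ and $\Delta=1-abE_AE_B$, put
\begin{equation}\label{ex}
\begin{split}
E_{AB}&=[E_A+E_B+(a+b)E_AE_B]/\Delta,\\
S_{AB}&=[(1+aE_B)S_A+(1+bE_A)S_B]/\Delta .
\end{split}
\end{equation}
The first line is a known rational group law, used for entropy in \cite{CTT}.
The partial Jacobians are triangular with positive diagonal, because
$\partial E_{AB}/\partial E_A=(1+aE_B)(1+bE_B)/\Delta^2$, and similarly for $B$.
Moreover $\Phi(x,0)=x$ and $\Phi(0,y)=y$, so the law is additive to first order
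and the family is oriented. From
\[
1+aE_{AB}=\frac{(1+aE_A)(1+aE_B)}{\Delta},\qquad
1+bE_{AB}=\frac{(1+bE_A)(1+bE_B)}{\Delta}
\]
we obtain Eq.~(\ref{main}) with
\[
X_A=\frac{x}{1+aE_A},\quad X_B=\frac{y}{1+bE_B},\quad
\Lambda=\frac{1+bE_{AB}}{1+aE_{AB}},\quad Z=\frac{z}{1+aE_{AB}} .
\]
The zeroth law therefore holds exactly, with inverse temperature
\begin{equation}\label{exbeta}
\beta_A=(1+a_AE_A)\frac{dS_A}{dE_A}-a_AS_A .
\end{equation}
For $a\ne b$, however, $\Lambda$ is not constant, and {\it no change of
variables makes the law additive}. For $b=0$, the energy follows the
pseudoadditive rule $E_A+E_B+aE_AE_B$ considered in \cite{WNLP}, and
$S_{AB}=S_A+S_B+aE_BS_A$. Here one checks directly that $dE_{AB}=dS_{AB}=0$
gives $\beta_A=dS_B/dE_B$. Theorem 2 shows what such laws give up. Each body has
a temperature, but that temperature cannot be read from the totals and slopes of
the composite alone.

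The additivity found in \cite{BV,VBBU} is now easy to explain. If each quantity
composes separately on a product of intervals, the $g_A$ of Step 1 are diagonal
and $\omega_A^i=dL_A^i(x^i)$. For each $i$, Eq.~(\ref{g}) shows that
$\lambda_{AB}$ depends on $(x^i,y^i)$ only, so it is constant. Additivity can
also be obtained without separate composition.

\medskip\noindent{\bf Theorem 3.} {\it Let a family obey the zeroth law, and
suppose one of the following.

(a) One quantity is additive: there are smooth functions $\sigma_A$ without
critical points such that $\sigma_A(x)+\sigma_B(y)$ is a function of
$\Phi_{AB}(x,y)$ for every pair.

(b) All systems have the same domain, and all pairs have the same law
$\Phi(x,y)=\Phi(y,x)$, with connected level sets.

Then the family is oriented, and the $X_A$ can be chosen so that all
$\Lambda_{AB}=1$. In case (a) we may take $X_A^n=\sigma_A$. In case (b) we may
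take all $X_A$ equal.}

\medskip\noindent{\it Proof.} (a) Differentiation along a level set gives
$D\sigma_A=D\sigma_BJ_{AB}$. Hence $h=1$ in Eq.~(\ref{loop}), and Theorem 1
applies. Write $d\sigma_A=\ell_A\,dX_A$ with a nonzero row $\ell_A(x)$.
Eq.~(\ref{lam}) gives $\ell_B(y)=\lambda_{AB}\,\ell_A(x)$. So there are a
constant row $\ell$ and positive functions $u_A$ with
\[
\ell_A=u_A\ell,\qquad \lambda_{AB}=u_B(y)/u_A(x).
\]
Define rows $m_A(x)$ by $d\ln u_A=m_Au_A\,dX_A$. On a level set we have
$u_A\,dX_A=-u_B\,dX_B$. There we also have $d\ln u_A=d\ln u_B$, because
$\lambda_{AB}$ is locally constant. Thus $m_B(y)=-m_A(x)$ for all $x,y$. Going
round three systems gives $m=0$, so the $u_A$ are constant. Choose an invertible
$M$ with last row $\ell$, and replace $X_A$ by $u_AMX_A+b_A$. Then
$\lambda_{AB}=1$ and, for suitable $b_A$, $X_A^n=\sigma_A$.

(b) Symmetry gives $J(x,x)=I$, so the family is oriented and
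$dX_A=\lambda_{AB}(x,x)\,dX_B$ on the common domain. By (\ref{wedge}) this
factor is constant, and we may take all $X_A$ equal to one map $X$. Then
$J(y,x)=J(x,y)^{-1}$ gives $\lambda(x,y)\lambda(y,x)=1$. The points $(x,y)$ and
$(y,x)$ lie on the same connected level set, so the two factors are equal. Hence
$\lambda=1$. \hfill$\Box$

\medskip

If the law in (b) has a neutral state $e$, we can set $X(e)=0$. Then $Z=X$ on
the common domain, and the law is associative near $e$. For coupled laws too,
associativity is then a consequence of the zeroth law.

Case (a) answers the question raised at the beginning. Suppose that
$W_{AB}=W_AW_B$, which for a common $q$ is equivalent to the pseudoadditivity
of $S_q$. Let
\[
E_{AB}=F_{AB}(E_A,W_A,E_B,W_B)
\]
be {\it any} smooth law with nonzero derivatives in $E_A$ and $E_B$. Apply
Theorems 1 and 3 with $\sigma=\ln W$. {\it The zeroth law holds if and only if
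there are functions $U_A(E,W)$, with $\partial U_A/\partial E\ne0$, such that
$U_A+U_B$ is locally a function of $E_{AB}$ and $W_{AB}$. Equilibrium is then
the equality of}
\begin{equation}\label{boltz}
\beta=\frac{d\ln W}{dU},
\end{equation}
taken along the equations of state. The laws $F_{AB}$ alone fix the $U_A$, up to
a common factor, a common multiple of $\ln W$ and additive constants. The index
of the entropy plays no role, even if it differs from system to system. If $F$
does not involve $W$, one can take $U=L(E)$ as in \cite{BV}.

The two coupled laws mentioned earlier illustrate case (a). For
Eq.~(\ref{unn}), on the domain $\xi>0$, $\xi+\mu E>0$, the additive variables
are the R\'enyi entropy $\ln\xi/(1-q)$ and $U=\mu^{-1}\ln(1+\mu E/\xi)$. By the
uniqueness in Theorem 1, the zeroth law itself selects these functions of $\xi$
and of the escort mean $E/\xi$, up to affine combinations. For
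$E_{AB}=E_A+E_B+\kappa_{AB}N_AN_B$, with $N$ and $S$ additive, Eq.~(\ref{loop})
reduces to
\[
\kappa_{AB}(N_B-N_A)+\kappa_{BC}(N_C-N_B)+\kappa_{CA}(N_A-N_C)=0 .
\]
Equilibrium under exchange of energy and particles is thus transitive exactly
when all $\kappa_{AB}$ have one value $\kappa$, and then $U=E-\kappa N^2/2$.

In conclusion, the zeroth law requires Eq.~(\ref{main}), which is weaker than
additivity in any variables. A single additive quantity closes the gap. Wang is
right that $d\ln W/dE$ need not be the inverse temperature when energy is
nonadditive. But as long as phase volumes multiply, any smooth nondegenerate
energy law either violates the zeroth law or gives Eq.~(\ref{boltz}), so this
argument of Gross does not depend on the additivity of $E$. These statements
concern laws valid independently of the equations of state. They do not decide
which canonical distribution a given system follows, and I do not claim a
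microscopic Hamiltonian for Eq.~(\ref{ex}).

\end{document}
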